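\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\what}{\widehat}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rt}{\mathrm{rt}}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\co}{\mathbf{Co}}
\newcommand{\coo}{\co_{\mathbf{ou}}}
\newcommand{\eqac}{\rt/\mathbf{Ac}}
\newcommand{\eqaco}{\eqac_{\mathbf{ou}}}
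\newcommand{\eqaci}{\eqac_{\mathbf{in}}}
\newcommand{\cpc}{\mathrm{CPC}}
\newcommand{\cpco}{\cpc_{\mathbf{ou}}}

\begin{document}

\title{Outer duality for maximal coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46M15}
\keywords{coaction, crossed-product duality, category equivalence, outer conjugacy, Pedersen rigidity}

\begin{abstract}
We extend categorical Landstad duality for maximal coactions to the outer category, answering a question of Kaliszewski, Omland, and Quigg. This was known only for compact groups. A morphism in our dual category carries a unitary multiplier of the crossed product, and we show that such extra information is needed precisely when the group is noncompact: Pedersen's characterization of outer conjugacy holds for coactions of $G$ if and only if $G$ is compact. We also prove that maximalization preserves outer conjugacy if and only if $G$ is amenable. Finally, we solve the Pedersen rigidity problem for actions: rigidity holds if and only if $G$ is discrete. For every nondiscrete $G$, one implication in the usual statement of Pedersen's theorem for actions is false.
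\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A crossed product, together with its dual action or coaction, determines the original $C^*$-dynamical system up to Morita equivalence. If one also keeps the canonical copy of the group, or of its function algebra, then Landstad duality determines the system up to isomorphism. Outer conjugacy lies between these two relations, and the problem of \emph{outer duality} is to find the data on the crossed product that correspond to it.

In \cite{koqmax}, Kaliszewski, Omland, and Quigg use Fischer's construction \cite{fischer} to prove that the crossed product is a category equivalence on maximal coactions of a locally compact group $G$. They do this both for nondegenerate homomorphisms and for $C^*$-correspondences. For the \emph{outer category}, whose morphisms include cocycle perturbations, they propose a dual category and ask whether the crossed product maps into it and, if not, whether it can be adjusted to give an equivalence \cite[Question~8.3]{koqmax}. They also ask two questions about the behavior of cocycles under normalization and maximalization \cite[Remark~8.4]{koqmax}.

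Their model is Pedersen's theorem \cite[Theorem~35]{pedersen}, in the form given in \cite[Theorem~0.10]{raeros} and, for nonabelian groups, in \cite[Theorem~3.1]{three}. It asserts that two actions on $A$ are exterior equivalent exactly when their duals are conjugate by a map that respects the copies of $A$. The last requirement is called \emph{Pedersen's condition}. The analogue for coactions would give an outer duality for normal coactions, as conjectured in \cite[Section~8]{koqmax}. The best result we know of is due to Kaliszewski, Omland, Quigg, and Turk \cite{koqt}, who prove this analogue and the category equivalence for compact $G$, and leave the general case open. The \emph{Pedersen rigidity problem} \cite{rigid,rigid2,koqt} asks, for actions and for coactions, whether conjugacy of the duals alone forces outer conjugacy.

In this paper we settle these questions for all second countable groups. Our main result, Theorem~\ref{duality}, is an outer duality for maximal coactions that contains the nondegenerate duality \cite[Theorem~5.2]{koqmax}. The dual category proposed in \cite{koqmax} does not work (Remark~\ref{no functor}). Instead we require a morphism to respect Fischer's copy of the compact operators up to a specified inner automorphism. In particular, two maximal coactions are outer conjugate if and only if some conjugacy of the dual actions makes these two copies of the compact operators unitarily equivalent.

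The remaining sections show that the simpler statements one might hope for are false, and determine for which groups. Every noncompact $G$ has two coactions on $C(S^2)\otimes M_{2^\infty}$, both maximal and normal, that satisfy Pedersen's condition but are not outer conjugate (Theorem~\ref{examples}). Thus the results of \cite{koqt} characterize compact groups, and the conjectured duality for normal coactions fails for all other groups. Both questions in \cite[Remark~8.4]{koqmax} have negative answers for every nonamenable $G$ (Theorem~\ref{amenable}). For actions, Pedersen rigidity holds exactly for discrete groups. So does the implication from Pedersen's condition to exterior equivalence (Theorem~\ref{actions}). This last result contradicts the published statements quoted above, and Remark~\ref{gap} explains what goes wrong. The other implication of Pedersen's theorem is not affected.

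Several of our tools have precedents. The link between cocycles and trivializations of equivariant modules goes back to Combes \cite{combes}, and treating unitary intertwiners as part of the structure is in the spirit of \cite{bmz}. Meyer \cite{meyer} used vector bundles to show that a square-integrable action can have nonisomorphic generalized fixed-point algebras, and Buss and Echterhoff \cite{buseche} adapted this to Rieffel proper actions. Here the algebras must come from equivariant copies of $C_0(G)$ or $C^*(G)$, a setting in which \cite{rigid2,koqt} record no examples. The coaction in Section~\ref{coactions} is modeled on the rank-one constructions of ergodic theory \cite{danilenko}. Section~\ref{normalization} combines a field of Hilbert spaces of Dixmier--Douady type \cite{dd} with an idea from the work of Robert--R\o rdam and Kirchberg--R\o rdam on algebras without characters \cite{robror,kirror}.

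\section{Preliminaries}\label{prelims}

As in \cite{koqmax}, $G$ is an infinite second countable locally compact group, and we follow the conventions of that paper. In particular, coactions are full and nondegenerate, tensor products are minimal, and $\KK=\KK(L^2(G))$. A nondegenerate homomorphism and its extension to multipliers are denoted by the same symbol. A \emph{conjugacy} is an equivariant isomorphism.

A nondegenerate homomorphism $\mu$ of $C_0(G)$ is determined by the unitary $w_\mu=(\mu\otimes\id)(w_G)$, where $w_G(s)=s\in M(C^*(G))$. A pair $(\pi,\mu)$ is covariant for a coaction $(A,\delta)$ when $(\pi\otimes\id)(\delta(a))=w_\mu(\pi(a)\otimes1)w_\mu^*$ for $a\in A$. Slicing this identity gives
\begin{equation}\label{spectral}
\mu(f)\pi(a)=\pi(a)\mu\bigl(f(s\,\cdot)\bigr)\quad\text{whenever }\delta(a)=a\otimes s.
\end{equation}
For the multiplication representation $M$ on $L^2(G)$ we write $w=w_M$. Then $w(\lambda_s\otimes1)w^*=\lambda_s\otimes s$.

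For an action $(C,\gamma)$, the algebra $i_C(C)$ consists exactly of those $m\in M(C\rtimes_\gamma G)$ that satisfy \emph{Landstad's conditions} \cite[Theorem~2.2]{three}:
\begin{itemize}
\item[(L1)] $\what\gamma(m)=m\otimes1$;
\item[(L2)] $m\,i_G(f)$ and $i_G(f)m$ lie in $C\rtimes_\gamma G$ for $f\in C_c(G)$;
\item[(L3)] $s\mapsto\ad i_G(s)(m)$ is norm continuous.
\end{itemize}

\begin{lem}\label{fixed}
If a unitary $y\in M(C\rtimes_\gamma G)$ is fixed by $\what\gamma$ and commutes with $i_G(G)$, then $y=i_C(v)$ for a $\gamma$-invariant unitary $v\in M(C)$.
\end{lem}

\begin{proof}
For $c\in C$, both $y\,i_C(c)$ and $y^*i_C(c)$ satisfy (L1)--(L3). So $y$ idealizes $i_C(C)$, and $y=i_C(v)$ for a unitary $v\in M(C)$. Since $y$ commutes with $i_G(G)$, $v$ is invariant.
\end{proof}

\subsection*{Cocycles}
A \emph{cocycle} for a coaction $(B,\epsilon)$ is a unitary $U\in M(B\otimes C^*(G))$ such that
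\[
(\id\otimes\delta_G)(U)=(U\otimes1)(\epsilon\otimes\id)(U)
\]
and $\ad U\circ\epsilon$ is a coaction. The latter is \emph{exterior equivalent} to $\epsilon$, and any coaction conjugate to it is \emph{outer conjugate} to $\epsilon$. Outer conjugacy preserves maximality and normality. By \cite[Section~2]{koqmax} there is a conjugacy $\Omega_U\colon B\rtimes_{\ad U\circ\epsilon}G\to B\rtimes_\epsilon G$ of the dual actions with
\begin{equation}\label{Omega}
\Omega_U\circ j_B=j_B^\epsilon,\qquad
w_{\Omega_U\circ j_G}=(j_B^\epsilon\otimes\id)(U)\,w_{j_G^\epsilon}.
\end{equation}
Put $U^\lambda=(\id\otimes\lambda)(U)$ and $\epsilon^\lambda=(\id\otimes\lambda)\circ\epsilon$. Let $\epsilon\otimes_*\id$ be the coaction on $B\otimes\KK$ obtained from $\epsilon\otimes\id$ by flipping the last two legs. Applying $\lambda$ to the second or the third leg of the cocycle identity, and using the symmetry of $\delta_G$, we get
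\begin{equation}\label{legs}
w_{23}U^\lambda_{12}w_{23}^*
=U^\lambda_{12}\,(\epsilon^\lambda\otimes\id)(U)
=U_{13}\,(\epsilon\otimes_*\id)(U^\lambda)
\end{equation}
in $M(B\otimes\KK\otimes C^*(G))$.

\subsection*{Equivariant actions}
An \emph{equivariant action} $(C,\gamma,\nu)$ is an action $(C,\gamma)$ with a nondegenerate homomorphism $\nu\colon C_0(G)\to M(C)$ that is equivariant for right translation $\rt$. It gives a nondegenerate homomorphism
\[
\kappa_\nu=\nu\rtimes G\colon\KK\to M(C\rtimes_\gamma G),
\]
with $\kappa_\nu(M_f)=i_C(\nu(f))$ and $\kappa_\nu(\rho_s)=i_G(s)$. By \cite[Lemma~3.1]{koqmax}, $V_\nu=(\kappa_\nu\otimes\id)(w)$ is a $\what\gamma$-cocycle. The \emph{maximal generalized fixed-point algebra} $\fix(C,\gamma,\nu)$ is the relative commutant of $\kappa_\nu(\KK)$, with the restriction of the coaction $\ad V_\nu\circ\what\gamma$.

Suppose that $(B,\epsilon)$ is maximal and $(C,\gamma,\nu)=(B\rtimes_\epsilon G,\what\epsilon,j_G)$. We always use the canonical isomorphism to identify $C\rtimes_\gamma G$ with $B\otimes\KK$. Then, by \cite[Section~2]{koqmax},
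\begin{equation}\label{identify}
\begin{gathered}
i_C\circ j_B=\epsilon^\lambda,\qquad \kappa_\nu(k)=1\otimes k,\\
V_\nu=w_{23},\qquad \ad V_\nu\circ\what\gamma=\epsilon\otimes_*\id,
\end{gathered}
\end{equation}
and $\fix(C,\gamma,\nu)=B\otimes1$.

We will use the following \emph{destabilization} facts from \cite[Sections~2--3]{koqmax}; see also \cite{fischer,stable}. A multiplier of $B\otimes\KK$ that commutes with $1\otimes\KK$ lies in $M(B)\otimes1$. A nondegenerate homomorphism $A\otimes\KK\to M(B\otimes\KK)$ that sends each $1\otimes k$ to $1\otimes k$ equals $\phi\otimes\id$ for a nondegenerate $\phi\colon A\to M(B)$. A coaction on $B\otimes\KK$ that fixes $1\otimes\KK$ equals $\zeta\otimes_*\id$ for a coaction $\zeta$ on $B$.

\subsection*{Bundles over the sphere}
Let $\D$ be the closed unit disc, and write $S^2=\D/\T$. For $d\ge2$ put $\tau(z)=\diag(z,1,\dots,1)\in M_d$. Let $E_d$ be the vector bundle over $S^2$ whose sections are the $\xi\in C(\D,\mathbb C^d)$ with $\xi(z)=\tau(z)\xi(1)$ for $z\in\T$. Its Chern number is $c_1(E_d)=\pm1$. Put
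\[
D_d=C(S^2,M_d),\qquad D_d'=\Gamma(\operatorname{End}E_d).
\]
For a $C^*$-algebra $Q$, the algebras $D_d\otimes Q$ and $D'_d\otimes Q$ consist of the $f\in C(\D,M_d\otimes Q)$ that satisfy $f(z)=f(1)$ and $f(z)=\ad(\tau(z)\otimes1)(f(1))$, respectively, for $z\in\T$. This makes the following lemma immediate.

\begin{lem}\label{clutch}
Let $z\mapsto\theta_z$ be a point-norm continuous map from $\D$ to $\aut(M_d\otimes Q)$ with $\theta_z=\ad(\tau(z)\otimes1)$ for $z\in\T$. Applying $\theta_z$ pointwise gives an isomorphism $D_d\otimes Q\to D_d'\otimes Q$.
\end{lem}

\section{Outer categories and functors}\label{categories}

\subsection*{Categories}
We first recall some categories from \cite{koqmax}. In $\co^m$ the objects are maximal coactions, and the morphisms are equivariant nondegenerate homomorphisms into multiplier algebras. In $\eqac$ the objects are equivariant actions, and a morphism $(D,\beta,\mu)\to(C,\gamma,\nu)$ is an equivariant nondegenerate homomorphism $\psi\colon D\to M(C)$ with $\psi\circ\mu=\nu$. By \cite[Theorem~5.2]{koqmax}, the functor
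\[
\cpc^m\colon\co^m\to\eqac,\qquad (A,\delta)\mapsto(A\rtimes_\delta G,\what\delta,j_G),\quad\phi\mapsto\phi\rtimes G,
\]
is an equivalence with quasi-inverse $\fix$.

A morphism $(\phi,U)\colon(A,\delta)\to(B,\epsilon)$ in the \emph{outer category} $\coo$ is an $\epsilon$-cocycle $U$ together with a nondegenerate homomorphism $\phi\colon A\to M(B)$ that is equivariant for $\delta$ and $\ad U\circ\epsilon$. Composition is
\[
(\phi',U')\circ(\phi,U)=\bigl(\phi'\circ\phi,(\phi'\otimes\id)(U)U'\bigr),
\]
and isomorphism in $\coo$ is outer conjugacy. The full subcategories of maximal and normal coactions are $\coo^m$ and $\coo^n$.

Two duals are proposed in \cite[Section~8]{koqmax}, each obtained from $\eqac$ by weakening the condition $\psi\circ\mu=\nu$. In $\eqaco$ one asks that $\psi\rtimes G$ map $\fix(D,\beta,\mu)$ nondegenerately into $M(\fix(C,\gamma,\nu))$. In $\eqaco^n$ one asks the same of $\psi$ and the normal generalized fixed-point algebras. For a crossed product $A\rtimes_\delta G$ the normal generalized fixed-point algebra is $j_A(A)$. We weaken the condition in a different way.

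\begin{defn}\label{pair}
An \emph{admissible pair} from $(D,\beta,\mu)$ to $(C,\gamma,\nu)$ consists of an equivariant nondegenerate homomorphism $\psi\colon D\to M(C)$ and a unitary $u\in M(C\rtimes_\gamma G)$ such that
\[
(\psi\rtimes G)\circ\kappa_\mu=\ad u\circ\kappa_\nu.
\]
For every $\gamma$-invariant unitary $v\in M(C)$ we declare $(\psi,u)$ to be \emph{equivalent} to the admissible pair $(\ad v\circ\psi,i_C(v)u)$. The \emph{inner category $\eqaci$ of equivariant actions} has the same objects as $\eqac$. Its morphisms are the equivalence classes $[\psi,u]$, with composition
\[
[\psi',u']\circ[\psi,u]=\bigl[\psi'\circ\psi,(\psi'\rtimes G)(u)\,u'\bigr].
\]
\end{defn}

The composite pair is admissible, composition of pairs is associative, and $(\id,1)$ is an identity. For invariant $v$ we have $(\ad v)\rtimes G=\ad i_C(v)$. Hence changing $(\psi,u)$ by $v$ changes the composite by $\psi'(v)$, and changing $(\psi',u')$ by $v'$ changes it by $v'$. So $\eqaci$ is a category. The map $\psi\mapsto[\psi,1]$ is injective and makes $\eqac$ a subcategory.

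Evaluating the admissibility condition on $\rho_s$ and on $w$ gives
\begin{equation}\label{admissible}
u\,i_G(s)=i_G(s)u,\qquad V_{\psi\circ\mu}=(u\otimes1)V_\nu(u^*\otimes1).
\end{equation}

\subsection*{Functors}
For a morphism $(\phi,U)$ in $\coo$ put
\[
\psi_{\phi,U}=\Omega_U\circ(\phi\rtimes G)\colon A\rtimes_\delta G\to M(B\rtimes_\epsilon G).
\]
This is equivariant for the dual actions, and it depends functorially on $(\phi,U)$ by \cite[Proposition~8.2]{koqmax}.

\begin{prop}\label{functor}
For every morphism $(\phi,U)\colon(A,\delta)\to(B,\epsilon)$ in $\coo^m$,
\begin{equation}\label{key}
\psi_{\phi,U}\rtimes G=\ad(U^\lambda)^*\circ(\phi\otimes\id)\colon A\otimes\KK\to M(B\otimes\KK).
\end{equation}
Consequently $\cpc^m$ extends to a functor $\cpco\colon\coo^m\to\eqaci$, given on morphisms by
\[
\cpco(\phi,U)=[\psi_{\phi,U},(U^\lambda)^*].
\]
\end{prop}

\begin{proof}
We check \eqref{key} on generators. Both sides send $\delta^\lambda(a)$ to $\epsilon^\lambda(\phi(a))$, the right side because $(\phi\otimes\id)\circ\delta=\ad U\circ\epsilon\circ\phi$. Both fix $1\otimes\rho_s$, since $\rho$ commutes with $\lambda$. By \eqref{Omega} and \eqref{legs},
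\[
\bigl((\psi_{\phi,U}\rtimes G)\otimes\id\bigr)(w_{23})
=(\epsilon^\lambda\otimes\id)(U)\,w_{23}
=(U^\lambda_{12})^*w_{23}U^\lambda_{12},
\]
so the two sides also agree on $1\otimes M_f$ for $f\in C_0(G)$.

By \eqref{key}, the pair $(\psi_{\phi,U},(U^\lambda)^*)$ is admissible. Composition is preserved, since \eqref{key} also gives
\[
(\psi_{\phi',U'}\rtimes G)\bigl((U^\lambda)^*\bigr)\,(U'^\lambda)^*
=\bigl((\phi'\otimes\id)(U^\lambda)\,U'^\lambda\bigr)^*.
\]
Finally, $\cpco(\phi,1)=[\phi\rtimes G,1]$.
\end{proof}

\begin{rem}\label{no functor}
The first half of \cite[Question~8.3]{koqmax} asks whether $\psi_{\phi,U}$ is always a morphism in $\eqaco$. The answer is no for every $G$. Give $B=M_2$ the trivial coaction $\epsilon$, choose $s\ne e$, and let $U=e_{11}\otimes1+e_{22}\otimes s$. Then $(\id,U)\colon(B,\ad U\circ\epsilon)\to(B,\epsilon)$ is a morphism in $\coo^m$. By \eqref{key}, $\psi_{\id,U}\rtimes G$ sends $e_{12}\otimes1$ to $e_{12}\otimes\lambda_s$, which is not in $B\otimes1$.
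\end{rem}

\section{Outer Landstad duality}\label{outer}

We can now answer the second half of that question.

\begin{thm}\label{duality}
The functor $\cpco\colon\coo^m\to\eqaci$ is a category equivalence. It extends $\cpc^m$, and it has a quasi-inverse that agrees with $\fix$ on objects.
\end{thm}

\begin{proof}
Every equivariant action is isomorphic in $\eqac$, and hence in $\eqaci$, to the crossed product of its maximal generalized fixed-point algebra. So it suffices to show that $\cpco$ is full and faithful.

Fix maximal coactions $(A,\delta)$ and $(B,\epsilon)$, and denote their images by $(D,\beta,\mu)$ and $(C,\gamma,\nu)$. To an admissible pair $(\psi,u)$ between these we attach
\begin{equation}\label{invariants}
\Theta=\ad u^*\circ(\psi\rtimes G),\qquad
Z=V_\nu(u^*\otimes1)\what\gamma(u)V_\nu^*.
\end{equation}

We claim that two pairs are equivalent if and only if they have the same $\Theta$ and $Z$. One direction holds because $\what\gamma$ fixes $i_C(v)$. Conversely, let $(\psi,u)$ and $(\psi',u')$ have the same $\Theta$ and $Z$. Equality of the $Z$'s says that $u'u^*$ is fixed by $\what\gamma$, and this unitary commutes with $i_G(G)$ by \eqref{admissible}. Lemma~\ref{fixed} gives an invariant unitary $v$ with $u'=i_C(v)u$. Equality of the $\Theta$'s now gives $\psi'\rtimes G=\ad i_C(v)\circ(\psi\rtimes G)$. Composing with $i_D$ we obtain $\psi'=\ad v\circ\psi$, which proves the claim.

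Next we compute these invariants for the pair $(\psi_{\phi,U},(U^\lambda)^*)$. By \eqref{key}, \eqref{identify}, and \eqref{legs},
\begin{equation}\label{values}
\Theta=\phi\otimes\id,\qquad
Z=w_{23}U^\lambda_{12}w_{23}^*\,(\epsilon\otimes_*\id)(U^\lambda)^*=U_{13}.
\end{equation}
Thus $\cpco$ is faithful.

For fullness, let $(\psi,u)$ be any admissible pair. By \eqref{admissible},
\[
Y:=ZV_\nu=(u^*\otimes1)V_{\psi\circ\mu}\what\gamma(u).
\]
Since $V_{\psi\circ\mu}$ is a $\what\gamma$-cocycle, $Y$ satisfies the cocycle identity for $\what\gamma$, and
\[
\ad Y\circ\what\gamma=(\ad u^*\otimes\id)\circ(\ad V_{\psi\circ\mu}\circ\what\gamma)\circ\ad u
\]
is a coaction. Moreover,
\begin{align*}
(\id\otimes\delta_G)(Z)
&=(Y\otimes1)(\what\gamma\otimes\id)(YV_\nu^*)(V_\nu^*\otimes1)\\
&=(Z\otimes1)\bigl((\ad V_\nu\circ\what\gamma)\otimes\id\bigr)(Z).
\end{align*}
So $Z$ is a cocycle for $\ad V_\nu\circ\what\gamma=\epsilon\otimes_*\id$, with perturbed coaction $\ad Y\circ\what\gamma$.

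The map $\psi\rtimes G$ is equivariant for $\what\beta$ and $\what\gamma$, and $(\psi\rtimes G)\otimes\id$ takes $V_\mu$ to $V_{\psi\circ\mu}$. It follows that
\begin{equation}\label{equivariance}
(\Theta\otimes\id)\circ(\delta\otimes_*\id)=\ad Z\circ(\epsilon\otimes_*\id)\circ\Theta.
\end{equation}
Admissibility says that $\Theta(1\otimes k)=1\otimes k$, so $\Theta=\phi\otimes\id$ for a nondegenerate $\phi\colon A\to M(B)$. Evaluating \eqref{equivariance} at $1\otimes k$ shows that $Z$ commutes with $1\otimes\KK\otimes1$. Hence $Z=U_{13}$ for a unitary $U\in M(B\otimes C^*(G))$, which inherits the cocycle identity from $Z$. The coaction $\ad Z\circ(\epsilon\otimes_*\id)$ fixes $1\otimes\KK$, so by destabilization $\ad U\circ\epsilon$ is a coaction. Now \eqref{equivariance} says that $(\phi,U)$ is a morphism in $\coo^m$. By \eqref{values} and the claim, $\cpco(\phi,U)=[\psi,u]$.
\end{proof}

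For isomorphisms, the theorem gives a substitute for Pedersen's theorem that is valid for every $G$.

\begin{cor}\label{criterion}
Let $(A,\delta)$ and $(B,\epsilon)$ be maximal coactions.
\begin{enumerate}
\item They are outer conjugate if and only if there is a conjugacy $\psi$ of the dual actions such that $(\psi\circ j_G^\delta)\rtimes G$ and $j_G^\epsilon\rtimes G$ are unitarily equivalent in $M(B\rtimes_\epsilon G\rtimes_{\what\epsilon}G)$.
\item If $A=B$, they are exterior equivalent if and only if there is a conjugacy $\psi$ of the dual actions such that the automorphism $\psi\rtimes G$ of $A\otimes\KK$ is implemented by a unitary multiplier.
\end{enumerate}
\end{cor}

\begin{proof}
Both conditions are necessary by \eqref{key}. If $(\psi,u)$ is admissible and $\psi$ is an isomorphism, then $[\psi,u]$ has inverse $[\psi\inv,(\psi\inv\rtimes G)(u^*)]$, so Theorem~\ref{duality} gives (1). If $\psi\rtimes G=\ad u$, then $(\psi,u)$ is admissible and $\Theta=\id$. Hence $[\psi,u]=\cpco(\id,U)$ for some $U$, which gives (2).
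\end{proof}

\section{Pedersen's condition for coactions}\label{coactions}

We now show that Pedersen's condition cannot replace the conditions in Corollary~\ref{criterion} unless $G$ is compact.

\begin{thm}\label{examples}
Let $G$ be noncompact.
\begin{enumerate}
\item There are coactions $\zeta$ and $\epsilon$ of $G$ on $B=C(S^2)\otimes M_{2^\infty}$ that are not outer conjugate, although there is a conjugacy $\psi$ of the dual actions with $\psi\circ j_B^\zeta=j_B^\epsilon$.
\item There are coactions of $G$ on two nonisomorphic separable unital $C^*$-algebras whose dual actions are conjugate.
\end{enumerate}
All of these coactions are both maximal and normal.
\end{thm}

We will construct a coaction on a UHF algebra for which the loop $\tau$ can be contracted in the strict topology of the crossed product. We then show that a cocycle perturbation cannot remove the Chern class of $E_2$.

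\subsection*{A coaction on a UHF algebra}
Choose compact symmetric neighborhoods $K_1\subset K_2\subset\cdots$ of $e$ whose interiors cover $G$. Put $S_0=\{e\}$. Since $G$ is noncompact, we can recursively choose sets $T_n\ni e$ with $2^n$ elements, and put $S_n=S_{n-1}T_n$, in such a way that
\begin{equation}\label{separate}
\text{the sets $K_nS_{n-1}t$, for $t\in T_n$, are pairwise disjoint.}
\end{equation}
Indeed, each new element of $T_n$ only has to avoid a compact set.

Let $X_n=T_1\times\dots\times T_n$. Embed $X_n$ in $X_{n+1}$ by appending $e$, and let $X=\bigcup_nX_n$. Define $g\colon X\to G$ by $g(x)=x_1x_2\cdots$, so that $g(X_n)=S_n$. Put $R_n=g(X\setminus X_n)$. Each element of $R_n$ lies in $S_{m-1}t$ for some $m>n$ and $t\in T_m\setminus\{e\}$, whereas $S_n\subset S_{m-1}e$. So \eqref{separate} gives
\begin{equation}\label{far}
K_nS_n\cap K_nR_n=\emptyset.
\end{equation}

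Let $F_n$ be the matrix algebra indexed by $T_n$. Let $A_n=F_1\otimes\dots\otimes F_n$, with matrix units $e_{x,y}$ for $x,y\in X_n$, and let $A=\bigotimes_nF_n\simeq M_{2^\infty}$. The formula
\[
\delta(e_{x,y})=e_{x,y}\otimes g(x)g(y)\inv
\]
defines a coaction on $A_n$, namely the perturbation of the trivial coaction by the cocycle $\sum_xe_{x,x}\otimes g(x)$. These coactions are compatible with the inclusions $e_{x,y}\mapsto\sum_te_{(x,t),(y,t)}$, so they define a coaction $\delta$ on $A$.

Let $D$ be $D_d$ or $D_d'$. The crossed product of $(D\otimes A,\id\otimes\delta)$ is $D\otimes(A\rtimes_\delta G)$, with dual action $\id\otimes\what\delta$ and with $j_{D\otimes A}=\id\otimes j_A$. Since $A$ is simple, $j_A$ is injective, and so $\id\otimes\delta$ is normal. It is also maximal. Indeed, its restriction to $D\otimes A_n$ is exterior equivalent to the trivial coaction, and hence is maximal. By naturality, the canonical surjection for $D\otimes A$ is therefore isometric on the image of the double crossed product of $D\otimes A_n$, and these images have dense union.

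Let $p_n=2^{-n}\sum_{t,t'\in T_n}e_{t,t'}$, a rank-one projection in $F_n$.

\begin{lem}\label{small}
$j_A(p_n)\to0$ strictly in $M(A\rtimes_\delta G)$.
\end{lem}

\begin{proof}
Let $f\in C_c(G)$, and take $n$ with $\supp f\subset K_n$. In $A_n$ we have
\[
p_n=2^{-n}\sum_{x\in X_{n-1}}\sum_{t,t'\in T_n}e_{(x,t),(x,t')}.
\]
For $t\ne t'$, the element $s=g(x)t(g(x)t')\inv$ is not in $K_nK_n$, by \eqref{separate}. Hence $\bar f(s\,\cdot)f=0$, and \eqref{spectral} gives $j_G(f)^*j_A(e_{(x,t),(x,t')})j_G(f)=0$. Only the diagonal terms remain, so
\[
j_G(f)^*j_A(p_n)j_G(f)=2^{-n}j_G(|f|^2).
\]
Thus $\|j_A(p_n)j_G(f)\|\to0$. The lemma follows because $j_G$ is nondegenerate and the $p_n$ are projections.
\end{proof}

\begin{prop}\label{conjugate}
For each $d\ge2$ there is a conjugacy $\Psi$ between the dual actions of $(D_d\otimes A,\id\otimes\delta)$ and $(D_d'\otimes A,\id\otimes\delta)$. If $d=2$, there is also an isomorphism $\theta\colon D_2\otimes A\to D_2'\otimes A$ with
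\[
\Psi\circ(\id\otimes j_A)=(\id\otimes j_A)\circ\theta.
\]
\end{prop}

\begin{proof}
Recall that two loops in the unitary group of a matrix algebra are homotopic if they have the same determinant. For $z\in\T$ put
\[
\ell_n(z)=z^{2^{n-1}}p_n+1-p_n,
\]
and let $q_n=p_n+p_{n+1}-p_np_{n+1}$. The loops $\ell_n$ and $\ell_{n+1}$ both lie in
\[
1-q_n+q_n(F_n\otimes F_{n+1})q_n,
\]
and both have determinant $z^{4^n}$ in $F_n\otimes F_{n+1}$. So they are homotopic through loops of unitaries in this set.

Define $y(2^{-n}z)=\ell_n(z)$ for $z\in\T$ and $n\ge1$. Use the homotopies to extend $y$ over the annuli $2^{-n-1}\le|z|\le2^{-n}$, and put $y(0)=1$. Then $y$ is norm continuous for $0<|z|\le1/2$. On the $n$th annulus, $y(z)$ commutes with $A_{n-1}$ and $y(z)-1=q_n(y(z)-1)q_n$. Since $j_A(q_n)\to0$ strictly by Lemma~\ref{small}, $j_A\circ y$ is strictly continuous at $0$.

For $|z|\le1/2$ put
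\[
u(z)=\diag(y(z),y(z),1,\dots,1)\in M_d\otimes A.
\]
The loops $z\mapsto u(z/2)$ and $z\mapsto\tau(z)\otimes1$ both have determinant $z^2$ in $M_d\otimes A_1$. So $u$ extends to a unitary function on $\D$, norm continuous away from $0$, with $u=\tau\otimes1$ on $\T$. The unitaries $(\id\otimes j_A)(u(z))$ depend strictly continuously on $z\in\D$ and are invariant under the dual action. By Lemma~\ref{clutch}, conjugation by them gives $\Psi$.

If $d=2$, then $u(z)=1\otimes y(z)$ commutes with $M_2\otimes A_{n-1}$ for $|z|\le2^{-n}$. Hence $z\mapsto\ad u(z)\in\aut(M_2\otimes A)$ is point-norm continuous on all of $\D$, and Lemma~\ref{clutch} gives $\theta$.
\end{proof}

\subsection*{The obstruction}
The next lemma says that a cocycle on a unital algebra moves the spectral measure of $C_0(G)$ only a bounded distance, up to a small error. It is an analogue of quasi-locality in coarse geometry.

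\begin{lem}\label{local}
Let $U$ be a cocycle for a coaction $(B,\epsilon)$ with $B$ unital, and let $\eta>0$. There is a compact set $K\subset G$ with the following property. Let $(\pi,\mu)$ be a covariant representation on a Hilbert space $H$, and let $\nu$ be the representation of $C_0(G)$ with $w_\nu=(\pi\otimes\id)(U)w_\mu$. Then
\[
\|\nu(f')\mu(f)\|\le\eta
\]
for all Borel functions $f,f'\colon G\to[0,1]$ such that $f'$ vanishes on $K\cdot\{f\ne0\}$.
\end{lem}

\begin{proof}
For $b\in B$ and $\xi,\xi'\in C_c(G)$ consider
\[
a=(\id\otimes\omega)(U\epsilon(b))\in B,\qquad\text{where }\omega=\langle\lambda(\cdot)\xi,\xi'\rangle.
\]
These elements span a dense subspace of $B$, because $U\epsilon(B)(1\otimes C_c(G))$ spans a dense subspace of $B\otimes C^*(G)$ and $\lambda(C_c(G))\xi\subset C_c(G)$.

We have $(\pi\otimes\id)(U\epsilon(b))=w_\nu(\pi(b)\otimes1)w_\mu^*$. Also, $(\id\otimes\lambda)(w_\mu^*)(h\otimes\xi)$ is the function $r\mapsto\mu(\rt_r\xi)h$ in $L^2(G,H)$, and similarly for $\nu$. Therefore, for $h,h'\in H$,
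\[
\langle\nu(f')\pi(a)\mu(f)h,h'\rangle
=\int_G\bigl\langle\pi(b)\mu(f\,\rt_r\xi)h,\ \nu(f'\,\rt_r\xi')h'\bigr\rangle\,dr.
\]
If the integrand is nonzero at some $r$, then there are $s,t$ with $f'(s)f(t)\ne0$ and $st\inv\in(\supp\xi')(\supp\xi)\inv$.

Now choose a finite sum $a_0$ of such elements with $\|1-a_0\|\le\eta$, and let $K$ be the union of the corresponding sets $(\supp\xi')(\supp\xi)\inv$. For $f,f'$ as in the statement we get $\nu(f')\pi(a_0)\mu(f)=0$, and the estimate follows.
\end{proof}

\begin{prop}\label{not outer}
The coactions $\id\otimes\delta$ on $D_2\otimes A$ and on $D_2'\otimes A$ are not outer conjugate.
\end{prop}

\begin{proof}
Suppose that $(\phi,U)$ is an isomorphism in $\coo$ from the first to the second. Let $\pi_0$ be the standard irreducible representation of $A$ on $\ell^2(X)$, and let $\mu_0(f)$ be multiplication by $f\circ g$. The pair $(\pi_0,\mu_0)$ is covariant for $\delta$. So $(\pi,\mu)=(\id\otimes\pi_0,1\otimes\mu_0)$ is a covariant representation of $D_2'\otimes A$ on the Hilbert $C(S^2)$-module
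\[
\EE=\Gamma(E_2)\otimes\ell^2(X).
\]
Put $\nu=(\pi\times\mu)\circ\Omega_U\circ j_G$. Then $w_\nu=(\pi\otimes\id)(U)w_\mu$, and $(\pi\circ\phi,\nu)$ is covariant for the coaction on $D_2\otimes A$.

Take $K$ from Lemma~\ref{local} with $\eta=1/8$, and choose $n$ such that $K$ lies in the interior of $K_n$. By \eqref{far} there is $f\in C_c(G)$ with $0\le f\le1$ that equals $1$ on $KS_n$ and $0$ on $KR_n$. Let $P$ be the projection of $\EE$ onto $\Gamma(E_2)\otimes\ell^2(X_n)$. In the fiber over any $z\in S^2$ we have $P_z=\mu_z(1_{S_n})$ and $1-P_z=\mu_z(1_{R_n})$. Applying Lemma~\ref{local} in each fiber gives
\[
\|\nu(f)-P\|\le\|\nu(1-f)P\|+\|\nu(f)(1-P)\|\le\tfrac14.
\]
So the spectral projection $Q$ of $\nu(f)$ for $[3/4,1]$ is a continuous function of $\nu(f)$, and $\|Q-P\|\le1/2$. Thus $Q$ is unitarily equivalent to $P$, and $Q\EE=\Gamma(V)$ for a vector bundle $V\simeq E_2^{\oplus N}$, where $N=|X_n|$. In particular,
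\begin{equation}\label{chern}
\operatorname{rank}V=2N,\qquad c_1(V)=\pm N.
\end{equation}

Write $D_2\otimes A=C(S^2)\otimes A'$ with $A'=M_2\otimes A$, and let $\sigma$ be the restriction of $\pi\circ\phi$ to $1\otimes A'$. Each $\pi_z\circ\phi$ is irreducible, and so is scalar on the center $C(S^2)$. Hence each $\sigma_z$ is irreducible. Let $\Delta\subset A'$ be the diagonal subalgebra, whose spectrum is $\{1,2\}\times\prod_mT_m$. The coaction fixes $\Delta$. So $\sigma(\Delta)$ commutes with $\nu(f)$ by \eqref{spectral}, and therefore acts on $V$.

For a projection $p\in\Delta$, the rank of $\sigma_z(p)$ on $V_z$ is independent of $z$, since $S^2$ is connected. The projections span a dense subspace of $\Delta$. It follows that the list $\chi_1,\dots,\chi_{2N}$ of characters of $\Delta$ occurring in $V_z$, counted with multiplicity, is independent of $z$.

A unit $\chi_1$-eigenvector induces on $A'$ the pure product state determined by $\chi_1$. Thus the irreducible representation $\sigma_z$ is equivalent to the standard representation on $\ell^2$ of the set of sequences that eventually agree with $\chi_1$. In that representation every eigenspace of $\Delta$ is one-dimensional. Consequently the $\chi_i$ are distinct, they all agree beyond some coordinate $m$, and $V_z$ is the sum of the full $\chi_i$-eigenspaces of $\sigma_z$.

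Let $x_i$ be the initial segment of $\chi_i$ up to coordinate $m$. Then $V$ is the direct sum of the line bundles $V_i=\sigma(e_{x_i,x_i})V$, and the fiber of $V_i$ over $z$ is the $\chi_i$-eigenspace of $\sigma_z$. The operator $\sigma(e_{x_i,x_1})$ maps $V_1$ isomorphically onto $V_i$. Hence $c_1(V)=2Nc_1(V_1)\in2N\Z$, contradicting \eqref{chern}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
For (1), take $B=D_2\otimes A$ and $\zeta=\id\otimes\delta$. With $\theta$ and $\Psi$ as in Proposition~\ref{conjugate}, let $\epsilon$ be the coaction on $B$ obtained by transporting $(D_2'\otimes A,\id\otimes\delta)$ along $\theta\inv$. Then $\psi=(\theta\inv\rtimes G)\circ\Psi$ is a conjugacy of the dual actions with $\psi\circ j_B^\zeta=j_B^\epsilon$. By Proposition~\ref{not outer}, $\zeta$ and $\epsilon$ are not outer conjugate.

For (2), use Proposition~\ref{conjugate} with $d=3$. The class of the unit in $K_0(D_3\otimes A)$ is divisible by $3$. On the other hand, rank and Chern number identify
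\[
K_0(D_3'\otimes A)\simeq K^0(S^2)\otimes\Z[\tfrac12]\simeq\Z[\tfrac12]^2,
\]
and here the class of the unit is $(3,\pm1)$, which is not divisible by $3$.
\end{proof}

\begin{cor}\label{compact}
The following are equivalent:
\begin{enumerate}
\item $G$ is compact.
\item Maximal coactions of $G$ with conjugate dual actions are outer conjugate.
\item Maximal coactions $(A,\delta)$ and $(B,\epsilon)$ of $G$ are outer conjugate whenever some conjugacy of the dual actions takes $j_A(A)$ onto $j_B(B)$.
\item For equivariant actions of $G$, the isomorphism class of the $C^*$-algebra $\fix(C,\gamma,\nu)$ depends only on $(C,\gamma)$.
\item The functor $\coo^n\to\eqaco^n$ given by $(\phi,U)\mapsto\psi_{\phi,U}$ is an equivalence.
\end{enumerate}
In \textup{(2)} and \textup{(3)} one may replace ``maximal'' by ``normal''.
\end{cor}

\begin{proof}
For compact $G$ every coaction is maximal and normal. By \cite[Theorem~5.1]{koqt}, $(\phi,U)\mapsto\psi_{\phi,U}$ is then a bijection onto the set of all equivariant nondegenerate homomorphisms between the dual actions. (The proof there works with ordinary fixed-point algebras, and does not use Pedersen's theorem for actions.) Together with nondegenerate Landstad duality, this gives (2)--(5).

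For noncompact $G$, Theorem~\ref{examples}(1) rules out (2) and (3). It also gives nonisomorphic objects of $\coo^n$ whose images in $\eqaco^n$ are isomorphic, which rules out (5). Theorem~\ref{examples}(2) rules out (4).
\end{proof}

\section{Cocycles and normalization}\label{normalization}

A cocycle $U$ for a coaction $(B,\epsilon)$ has an image $U^n$, which is a cocycle for the normalization $(B^n,\epsilon^n)$. The questions in \cite[Remark~8.4]{koqmax} ask whether $U\mapsto U^n$ is injective when $\epsilon$ is maximal, and whether exterior equivalence of normal coactions passes to their maximalizations. We need one lemma before answering them.

Let $\Pi=\prod_{i\ge1}S^2$, and let $L_i$ be the pullback to $\Pi$ of the hyperplane bundle on the $i$th factor. The line bundle $L_i$ has sections $\xi_i,\xi_i'$ with $|\xi_i|^2+|\xi_i'|^2=1$. Consider the Hilbert $C(\Pi)$-modules
\[
\HH_0=\ell^2\otimes C(\Pi),\qquad \HH_1=\bigoplus_{i\ge1}\Gamma(L_i).
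\]

\begin{lem}\label{absorb}
The algebra $\KK(\HH_1)$ is not stable. However, if $G$ is nonamenable, then $\HH_0\otimes C_r^*(G)\simeq\HH_1\otimes C_r^*(G)$ as Hilbert modules over $C(\Pi)\otimes C_r^*(G)$.
\end{lem}

\begin{proof}
If $\KK(\HH_1)$ were stable, then $\HH_1\simeq\HH_1\oplus\HH_1$. The latter module has the nowhere vanishing element $(\xi_1,\xi_1')$. Since $\Pi$ is compact, a nowhere vanishing element of $\HH_1$ can be truncated to a nowhere vanishing section of some $L_1\oplus\dots\oplus L_n$. This is impossible, because that bundle has nonzero Euler class on $(S^2)^n$.

Now let $G$ be nonamenable, and let $N\subset M(C_r^*(G))$ be the $C^*$-algebra generated by $\lambda(G)$. Then $N$ has no characters. Indeed, a state on $B(L^2(G))$ extending a character would have $\lambda(G)$ in its multiplicative domain, and so would restrict to an invariant mean on $L^\infty(G)$.

It follows that the square-zero elements generate $N$ as an ideal. For suppose that an irreducible representation $\pi$ kills all of them. For self-adjoint $h\in N$ we then have $\pi(h_+Nh_-)=0$, so $\pi(h_+)=0$ or $\pi(h_-)=0$. Applying this to $h-t1$ for all real $t$ shows that $\pi(h)$ is scalar. So $\pi$ is a character, a contradiction. Hence we can write
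\[
1=\sum_{i=1}^mc_i^*x_i^*x_ic_i\qquad\text{with }x_i,c_i\in N\text{ and }x_i^2=0.
\]
Since $|x_i|x_i=0$, the element
\[
\xi=\bigoplus_{i=1}^m\bigl(\xi_i\otimes x_ic_i+\xi_i'\otimes|x_i|c_i\bigr)\in\bigoplus_{i=1}^m\Gamma(L_i)\otimes N
\]
satisfies $\langle\xi,\xi\rangle=1$. It therefore generates a free direct summand. The same construction works in each successive block of $m$ summands. So $\HH_0\otimes N$ is a direct summand of the countably generated module $\HH_1\otimes N$. By Kasparov's stabilization theorem \cite[Theorem~6.2]{lance}, the two modules are isomorphic. Tensoring over $C(\Pi)\otimes N$ with $C(\Pi)\otimes C_r^*(G)$ finishes the proof.
\end{proof}

\begin{thm}\label{amenable}
The following are equivalent:
\begin{enumerate}
\item $G$ is amenable.
\item For every maximal coaction of $G$, the map $U\mapsto U^n$ is injective.
\item The functor $(\phi,U)\mapsto\psi_{\phi,U}$ is faithful on $\coo^m$.
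\item Exterior equivalent normal coactions of $G$ have outer conjugate maximalizations.
\item The maximalizations of exterior equivalent normal coactions of $G$ have isomorphic underlying $C^*$-algebras.
\end{enumerate}
\end{thm}

\begin{proof}
If $G$ is amenable, then every coaction is both maximal and normal, so (2), (4), and (5) are trivial. Also (3) holds, because $j_B$ is injective and $\psi_{\phi,U}$ determines $j_B\circ\phi$ and $(j_B\otimes\id)(U)$ by \eqref{Omega}.

Suppose that $G$ is nonamenable. The coaction $(C^*(G),\delta_G)$ is maximal, and its normalization is given by $\lambda$. Choose a self-adjoint $h\in\ker\lambda$ of norm $1$, and put
\[
u=e^{ih},\qquad U=(u\otimes1)\delta_G(u^*).
\]
Then $U$ is a cocycle, and $U^n=1$ because $\lambda(u)=1$. If $U=1$, then applying the trivial representation to the first leg of $\delta_G(u)=u\otimes1$ shows that $u$ is scalar. This forces $u=1$, which is false. So (2) fails. Moreover $(\ad u,U)$ is a nonidentity endomorphism of $(C^*(G),\delta_G)$ in $\coo^m$, and $\psi_{\ad u,U}=\id$ by \eqref{Omega}. So (3) fails.

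Next let $J_i=\KK(\HH_i)$ for $i=0,1$, and view these as complementary corners of $J=\KK(\HH_0\oplus\HH_1)$. Let $\zeta=\id\otimes\delta_G^n$ on $J\otimes C_r^*(G)$. It restricts to normal coactions $\zeta_i$ on $J_i\otimes C_r^*(G)$. Lemma~\ref{absorb} gives a partial isometry $v\in M(J\otimes C_r^*(G))$ from the corner projection of $J_0$ to that of $J_1$. Since $\zeta$ fixes these projections, $W=(v^*\otimes1)\zeta(v)$ is a unitary multiplier of $J_0\otimes C_r^*(G)\otimes C^*(G)$. It satisfies the cocycle identity, and
\[
\ad W\circ\zeta_0=(\ad v^*\otimes\id)\circ\zeta_1\circ\ad v.
\]
Thus $\zeta_0$ is exterior equivalent to a normal coaction that is conjugate to $\zeta_1$.

Now $\zeta_i$ is the dual coaction on the reduced crossed product of $J_i$ by the trivial action. So its maximalization is the dual coaction on the full crossed product $J_i\otimes C^*(G)$. For $i=0$ this algebra is stable. For $i=1$ it is not, because its quotient $J_1$ is not. Hence (4) and (5) fail.
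\end{proof}

\section{Pedersen's condition for actions}\label{sec actions}

We finish with the corresponding questions for actions, where the examples are simpler.

\begin{thm}\label{actions}
The following are equivalent:
\begin{enumerate}
\item $G$ is discrete.
\item Actions of $G$ with conjugate dual coactions are outer conjugate.
\item Actions $\alpha,\beta$ of $G$ on a $C^*$-algebra $B$ are exterior equivalent whenever there is a conjugacy $\Psi$ of the dual coactions with $\Psi\circ i_B^\alpha=i_B^\beta$.
\end{enumerate}
If $G$ is not discrete, then there are actions of $G$ on nonisomorphic $2$-homogeneous $C^*$-algebras whose dual coactions are conjugate.
\end{thm}

\begin{proof}
For discrete $G$ the result is known \cite[Section~3]{rigid2}, and we recall the argument. The coefficient algebra is then the fixed-point algebra of the dual coaction, so it is preserved by every conjugacy $\Psi$. The unitaries $\Psi(i_G^\alpha(s))i_G^\beta(s)^*$ are fixed, so they are multipliers of this algebra. They form the required cocycle.

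Suppose that $G$ is not discrete, so that points have Haar measure zero. For any $C^*$-algebra $D$, the crossed product of $C_0(G,D)$ by left translation is $D\otimes\KK$. Here $C_0(G,D)$ acts by multiplication on the Hilbert module $D\otimes L^2(G)$, $i_G(s)=1\otimes\lambda_s$, and the dual coaction is $x\mapsto w_{23}(x\otimes1)w_{23}^*$. Consequently, a unitary multiplier that commutes with every $1\otimes M_f$ is fixed by the dual coaction, and conjugation by it is equivariant.

Choose an injective Borel map $b\colon G\to(0,1)$, and let $P_r$ be multiplication by the indicator function of $\{b<r\}$. Since points are null, $r\mapsto P_r$ is a strongly continuous path of projections from $P_0=0$ to $P_1=1$. Thus
\[
rz\longmapsto\tau(z)\otimes P_r+1\otimes(1-P_r)\qquad(0\le r\le1,\ z\in\T)
\]
is a strictly continuous unitary map $\D\to M(M_2\otimes\KK)$ that equals $\tau\otimes1$ on $\T$. Its values commute with every $1\otimes M_f$. By Lemma~\ref{clutch}, the translation actions on $C_0(G,D_2)$ and $C_0(G,D_2')$ have conjugate dual coactions.

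If these two algebras were isomorphic, then $D_2'$ would be a quotient of $M_2(C_0(G\times S^2))$, and so would contain a unital copy of $M_2$. Then $E_2\simeq L\oplus L$ for a line bundle $L$, contradicting $c_1(E_2)=\pm1$. This proves the last assertion, and shows that (2) fails.

To see that (3) fails, let $D=\bigotimes_{n\ge1}M_2$, and let $r_n$ be a rank-one projection in the $n$th factor. The formula
\[
y(t)=\exp(2\pi i\,t\,r_n)\qquad(n-1\le t\le n)
\]
defines a norm-continuous path of unitaries in $D$, and $\ad y(t)\to\id$ pointwise as $t\to\infty$. Fix a compatible metric on $G$ and points $s_n$ whose distances to $e$ decrease strictly to $0$. Using a suitable function of the distance, choose a continuous $h\colon G\setminus\{e\}\to[0,\infty)$ with $h(s_n)=n-\frac12$ and $h(s)\to\infty$ as $s\to e$. Put $u=y\circ h$.

Define $\theta_s=\ad u(s)$ for $s\ne e$, and $\theta_e=\id$. Then $s\mapsto\theta_s$ is point-norm continuous, so it defines an automorphism $\theta$ of $B=C_0(G,D)$. Let $\alpha$ be left translation on $B$, and let $\beta_s=\theta\circ\alpha_s\circ\theta\inv$.

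Since $C_c(G\setminus\{e\},D)$ is dense in $D\otimes L^2(G)$, multiplication by $u$ is a unitary in $M(D\otimes\KK)=M(B\rtimes_\alpha G)$. It commutes with every $1\otimes M_f$, and $\ad u\circ i_B^\alpha=i_B^\alpha\circ\theta$. Therefore
\[
\Psi=(\theta\rtimes G)\circ\ad u^*\colon B\rtimes_\alpha G\to B\rtimes_\beta G
\]
is a conjugacy of the dual coactions with $\Psi\circ i_B^\alpha=i_B^\beta$.

Suppose that $\beta_s=\ad v_s\circ\alpha_s$ for an $\alpha$-cocycle $v\colon G\to M(B)=C_b(G,D)$. Since $v$ is strictly continuous and $v_e=1$, we have $\|v_s(s)-1\|\to0$ as $s\to e$. Evaluating $\beta_s(f)=v_s\alpha_s(f)v_s^*$ at the point $s$ gives $\theta_s=\ad v_s(s)$. Hence $\|\theta_{s_n}-\id\|\to0$. But $\theta_{s_n}=\ad(1-2r_n)$ has distance $2$ from the identity. So $\alpha$ and $\beta$ are not exterior equivalent.
\end{proof}

\begin{rem}\label{gap}
Statement (3) is asserted for all $G$ in \cite[Theorem~3.1]{three}, following \cite{pedersen,raeros} in the abelian case. In our example, the natural candidate for a cocycle is
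\[
m_s=\Psi\inv(i_G^\beta(s))\,i_G^\alpha(s)^*,
\]
which is multiplication by $t\mapsto u(t)u(s\inv t)^*$. It is fixed by the dual coaction and normalizes $i_B(B)$, so $m_si_B(a)$ satisfies (L1) and (L2) for every $a\in B$. However, if $s\ne e$ and $a(e)=1$, then the corresponding function has no limit at $t=e$. Thus $m_si_B(a)\notin i_B(B)$, and the condition that fails is (L3). In Lemma~\ref{fixed} this difficulty does not arise, because the unitary there commutes with $i_G(G)$.
\end{rem}

\begin{rem}
The actions used above to refute (3) are conjugate. For abelian groups more is true. If $H$ is a nondiscrete second countable abelian group, then $\what H$ is noncompact, and coactions of $\what H$ are the same as actions of $H$. So Theorem~\ref{examples}(1) gives two actions of $H$ that satisfy Pedersen's condition and are not even outer conjugate. The outer-conjugacy form of Pedersen's theorem \cite[Theorem~2.1]{rigid} therefore fails for every such $H$, including $\T$ and $\mathbb R$. We have not determined whether this weaker form fails for actions of every nondiscrete nonabelian group.
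\end{rem}

\end{document}
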